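\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Qt}{\tilde{\mathcal{Q}}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\HY}{\mathrm{H}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{When device-independent regularization improves maximum likelihood state estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomographic data collected in a Bell scenario can be regularized device-independently before a state is fitted to them.
Schwarz, Eckmann, Rosset and Stefanov found no advantage over maximum likelihood (ML) in simulations of this hybrid method, and asked whether an advantage exists in other scenarios.
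We prove that it does, and explain why their scenario shows none.
With a fixed number $m$ of settings, the two methods agree to first order on full-rank states, and for two-qubit Pauli tomography they coincide whenever the ML estimate has full rank.
When $m$ grows with the number $N$ of events, there is a sharp transition near the maximally mixed state at $N=64m^3/(9\pi^2)$.
We derive the exact limit law of the reconstructed correlations on both sides of it.
Below the transition, the mean infidelity can be reduced by a factor approaching $11/2$ for two qubits, and by arbitrarily large factors for larger systems.
The extra settings can be created by randomly relabeling existing data.
A guarded variant has a strictly smaller asymptotic infidelity than ML at every local parameter around the maximally mixed state, and agrees with ML to first order at every other fixed state.
\end{abstract}

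\maketitle

Most experiments that characterize a quantum source reconstruct its density matrix by maximum likelihood (ML) estimation~\cite{Hradil,James}.
The result is physical, and therefore biased~\cite{Schwemmer}, although the mean squared error is arguably the more relevant quantity~\cite{Shang}.
ML is also inadmissible for several common figures of merit~\cite{Ferrie}, so it is natural to look for processing steps that make it more accurate.

Device-independent (DI) quantum information offers a candidate.
Lin \emph{et al.}~\cite{Lin} regularize the frequencies of a Bell experiment by maximizing the likelihood over a relaxation of the set of quantum correlations~\cite{NPA}.
Schwarz \emph{et al.}~\cite{Schwarz} proposed to feed these regularized frequencies to the usual ML algorithm.
They simulated three two-qubit states with three settings per party, saw no significant change, and left open whether other scenarios or figures of merit show an improvement.
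We know of no later analysis of their estimator.

In this paper, we answer that question analytically.
We first show that, for a fixed number of settings, the DI step asymptotically does nothing at full-rank states, and that any effect it has at the boundary is a loss in predictive accuracy (Theorem~\ref{thm:fixed}).
Our main result is that the same algorithm outperforms ML on weakly correlated states once the number of settings exceeds an explicit multiple of $N^{1/3}$ (Theorem~\ref{thm:main}).
The statistical noise then violates Tsirelson bounds, and the DI step removes a computable fraction of it.
This gain comes with a bias, whose cost we remove in Corollary~\ref{cor:guard}.

Several earlier ideas enter the proofs.
The description of constrained ML by tangent cones goes back to Chernoff~\cite{Chernoff} and was brought to tomography in Ref.~\cite{Scholten}.
Gonz\'alez-Guill\'en \emph{et al.}~\cite{GLPV} showed that the trace norm asymptotically decides whether a bi-orthogonally invariant random matrix with a flat spectrum is a quantum correlation, and we use their concentration argument.
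Likelihood maximization over such matrices has been studied, at the level of error rates, in matrix completion~\cite{CaiZhou}, and singular value thresholding is well understood in matrix denoising~\cite{Donoho}.
The gain we find is a shrinkage effect in the sense of James and Stein~\cite{JamesStein,Stein}, which has other quantum versions~\cite{Fujiwara,Salmon}.
Our contribution is to show that DI regularization produces such an effect, and to determine its onset and size.

\section{Tomography in a Bell scenario}

Alice and Bob hold $q$ qubits each.
Let $D=4^q-1$, and let $\sigma=(\sigma_1,\dots,\sigma_D)$ list the Pauli strings of one party other than the identity.
We write
\begin{equation}
\rho=4^{-q}\Big(\id+r\cdot\sigma\otimes\id+\id\otimes r'\cdot\sigma+\sum_{ij}T_{ij}\,\sigma_i\otimes\sigma_j\Big),\qquad \theta=(r,r',T).
\end{equation}
For vectors and matrices, $|\cdot|$ is the Euclidean (Frobenius) norm and the dot is the associated inner product.
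The trace norm is $\|\cdot\|_1$.
Near the maximally mixed state $\theta=0$, the fidelity $\mathcal F(\rho,\hat\rho)=\|\sqrt\rho\sqrt{\hat\rho}\|_1^2$ has the expansion
\begin{equation}\label{eq:fid}
1-\mathcal F=\tfrac14|\hat\theta-\theta|^2\,\big[1+O(|\theta|+|\hat\theta|)\big].
\end{equation}

On inputs $x,y\in\{1,\dots,m\}$, the parties measure observables $u_x\cdot\sigma$ and $v_y\cdot\sigma$ with eigenvalues $a,b=\pm1$.
The unit vectors $u_x$ and $v_y$ form the rows of two $m\times D$ matrices $U$ and $V$.
We assume that the measurements are isotropic,
\begin{equation}\label{eq:iso}
U^{\mathsf T}U=V^{\mathsf T}V=(m/D)\,\id .
\end{equation}
The scenario of Ref.~\cite{Schwarz} is $q=1$, $m=3$.
The Born rule reads
\begin{equation}
P_\theta(ab|xy)=\tfrac14(1+\theta\cdot\phi),\qquad \phi(abxy)=(a\,u_x,\;b\,v_y,\;ab\,u_xv_y^{\mathsf T}).
\end{equation}
As in Ref.~\cite{Schwarz}, the inputs are uniform and the number of events is Poissonian; we call its mean $N$.
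The counts $N(abxy)$ are then independent Poisson variables with means $nP_\theta(ab|xy)$, where $n=N/m^2$.
We set $w_{xy}=\sum_{ab}N(abxy)/n$.

\subsection{Maximum likelihood estimation}

The ML estimate $\rho_\ML$, with coordinates $\theta_\ML$ and behavior $P_\ML$, maximizes
\begin{equation}\label{eq:lik}
\sum_{abxy}N(abxy)\log P(ab|xy)
\end{equation}
over the set $\mathcal M$ of behaviors $P_\theta$ with $\rho\ge0$.
All maximizers in this paper are unique when all counts are positive.
Otherwise, ties may be broken arbitrarily.

\subsection{Splitting the settings}\label{sec:split}

A large value of $m$ needs no additional measurements.
Suppose that each party measured only the $D$ Pauli observables.
After the experiment, attach to each input of each event an independent uniform label in $\{1,\dots,k\}$, and regard the pair (observable, label) as a setting.
By Poisson thinning, the relabeled data follow the model above with $m=kD$, and Eq.~\eqref{eq:iso} holds.
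The likelihood of $\rho$ does not depend on the labels, so $\rho_\ML$ is unchanged.

\section{Device-independent regularization of tomographic data}

Every nonsignaling behavior can be written as
\begin{equation}\label{eq:ns}
P(ab|xy)=\tfrac14(1+a\mu_x+b\nu_y+ab\,C_{xy}).
\end{equation}
Let $\Qt$ be a compact convex set of such behaviors with three properties:
\begin{itemize}
\item[(Q1)] it contains all quantum behaviors;
\item[(Q2)] for each of its elements, $C_{xy}=\alpha_x\cdot\beta_y$ for some unit vectors $\alpha_x,\beta_y$;
\item[(Q3)] it is invariant under flipping the output of any one setting of either party.
\end{itemize}
The closure of the quantum set and the usual levels of the hierarchy of Ref.~\cite{NPA} qualify.
So does the level $1+AB$ used in Ref.~\cite{Schwarz}.
By (Q2), $C$ is a product of two matrices of Frobenius norm $\sqrt m$, and hence
\begin{equation}\label{eq:nuc}
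\|C\|_1\le m .
\end{equation}
In the other direction, Tsirelson's theorem~\cite{Tsirelson} states that if $C_{xy}=\alpha_x\cdot\beta_y$ with $|\alpha_x|,|\beta_y|\le1$, then the behavior~\eqref{eq:ns} with $\mu=\nu=0$ is quantum.

The hybrid estimator of Ref.~\cite{Schwarz} has two stages.
First, $P_\DI$ maximizes~\eqref{eq:lik} over $\Qt$.
Second, $\rho_\HY$, with coordinates $\theta_\HY$ and behavior $P_\HY$, maximizes
\begin{equation}\label{eq:second}
\sum_{abxy}w_{xy}P_\DI(ab|xy)\log P(ab|xy)
\end{equation}
over $\mathcal M$.

\section{Comparison of state reconstruction methods}

\subsection{A fixed number of settings}

Let $\KL(P\|P')=m^{-2}\sum_{abxy}P\log(P/P')$.
The symbols $o_P$ and $O_P$ denote orders in probability.

\begin{theorem}\label{thm:fixed}
Fix the measurements and a state $\rho$, of any rank, whose behavior $P$ has no zero entry. Let $N\to\infty$.
\begin{itemize}
\item[(a)] $\KL(P\|P_\HY)\ge \KL(P\|P_\ML)+\KL(P_\ML\|P_\HY)-o_P(1/N)$.
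\item[(b)] If $\rho$ has full rank, then $\rho_\HY-\rho_\ML=o_P(N^{-1/2})$.
\item[(c)] Let $q=1$ and $m=3$. For any data with positive counts, if either estimate has full rank, then $\rho_\HY=\rho_\ML$. For full-rank $\rho$, the probability that they differ is exponentially small in $N$.
\end{itemize}
\end{theorem}

\begin{proof}
Use the inner product $(f,g)_P=\sum fg/P$.
Let $\mathcal C\subset\mathcal K$ be the closed tangent cones of $\mathcal M\subset\Qt$ at $P$, and let $\Pi_{\mathcal C},\Pi_{\mathcal K}$ be the projections onto them.
For weights $P+\zeta/\sqrt n$ and a behavior $P+f/\sqrt n$, so that $\sum_{ab}f=0$, we have
\[
n\sum\Big(P+\frac{\zeta}{\sqrt n}\Big)\log\Big(1+\frac{f}{P\sqrt n}\Big)=(\zeta,f)_P-\tfrac12\|f\|_P^2+o(1),
\]
uniformly for bounded $\zeta$ and $f$.
The left side is concave in $f$.
The convex sets $\sqrt n(\mathcal M-P)$ increase with $n$, and their union is dense in $\mathcal C$.
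The maximizer over $\mathcal M$ is therefore $f=\Pi_{\mathcal C}\zeta+o(1)$, uniformly for bounded $\zeta$, and likewise for $\Qt$ and $\mathcal K$.

Take $\zeta=\sqrt n\,[N(abxy)/n-P]=O_P(1)$.
The weights in~\eqref{eq:second} correspond to $\Pi_{\mathcal K}\zeta+\sqrt n(w-1)P+o_P(1)$, and the middle term is orthogonal to every admissible $f$.
Up to $o_P(1)$, the rescaled errors of the two methods are thus
\[
f_\ML=\Pi_{\mathcal C}\zeta,\qquad f_\HY=\Pi_{\mathcal C}\Pi_{\mathcal K}\zeta .
\]
The residual of a projection onto a convex cone has a nonpositive inner product with every element of the cone, and is orthogonal to the projection.
Since $f_\ML\in\mathcal C\subset\mathcal K$,
\[
(f_\HY,f_\ML)_P\ge(\Pi_{\mathcal K}\zeta,f_\ML)_P\ge(\zeta,f_\ML)_P=\|f_\ML\|_P^2 .
\]
This is equivalent to $\|f_\HY\|_P^2\ge\|f_\ML\|_P^2+\|f_\HY-f_\ML\|_P^2$.
Part (a) follows from $\KL(P+f/\sqrt n\,\|\,P+g/\sqrt n)=\|f-g\|_P^2/(2N)+o(1/N)$.

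For full-rank $\rho$, the cone $\mathcal C$ is a linear subspace of $\mathcal K$.
It is then orthogonal to $\zeta-\Pi_{\mathcal K}\zeta$, so $f_\HY=f_\ML$, which proves (b).

In case (c), the map $\theta\mapsto P_\theta$ is a bijection onto the $15$-dimensional nonsignaling affine space, and full-rank states are interior points of $\mathcal M$.
If $\rho_\ML$ has full rank, concavity shows that $P_\ML$ maximizes~\eqref{eq:lik} over all nonsignaling behaviors.
Hence $P_\DI=P_\ML$, and the second stage returns this behavior.
If $\rho_\HY$ has full rank, the same argument applied to~\eqref{eq:second} gives $P_\HY=P_\DI$.
Then $P_\DI\in\mathcal M$, so $P_\DI=P_\ML$.
Finally, for full-rank $\rho$, the estimate $\rho_\ML$ has full rank whenever the frequencies lie in a fixed neighborhood of $P$.
By the Chernoff bound, this fails with exponentially small probability.
\end{proof}

The test states of Ref.~\cite{Schwarz} have full rank, so the similarity seen there is what (b) and (c) predict for large $N$.
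Part (a) adds that any first-order difference at the boundary makes the hybrid estimate predict future data less well.

\subsection{Many settings}

Let $t$ have the quarter-circle density $\sqrt{4-t^2}/\pi$ on $[0,2]$, for which $\E t=8/(3\pi)$ and $\E t^2=1$.
For $0<c<8/(3\pi)$, define $\tau\in(0,2)$ by $\E(t-\tau)_+=c$.
For $c\ge8/(3\pi)$, put $\tau=0$.
Set
\begin{equation}
\kappa=\E\,[t\,(t-\tau)_+],\qquad s=\E\,(t-\tau)_+^2=\kappa-\tau c .
\end{equation}
If $c\ge8/(3\pi)$, then $\kappa=s=1$.
Otherwise $\kappa^2<s<\kappa<1$ and $s\le2c$.

\begin{theorem}\label{thm:main}
Fix $q$, and let $m\to\infty$ with $N/m^3\to c^2$, where $0<c<\infty$.
Let the true state be $\theta=h/\sqrt N$ for a fixed $h=(h_r,h_{r'},h_T)$.
For any sets $\Qt$ satisfying (Q1)--(Q3), the following limits hold jointly in distribution, with convergence of all moments:
\begin{align}
\sqrt N\,(r_\ML,r'_\ML)&\to(h_r,h_{r'})+\sqrt D\,\xi_0,\nonumber\\
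\sqrt N\,T_\ML&\to h_T+D\,\xi_1,\label{eq:law}\\
\sqrt N\,T_\HY&\to\kappa\,(h_T+D\,\xi_1)+D\sqrt{s-\kappa^2}\;\xi_2 .\nonumber
\end{align}
All entries of $\xi_0,\xi_1,\xi_2$ are independent standard Gaussians.
If $h_r=h_{r'}=0$, then also $\limsup N\,\E(|r_\HY|^2+|r'_\HY|^2)\le2D^2$, and
\begin{align}
\lim\;4N\,\E\,[1-\mathcal F(\rho,\rho_\ML)]&=2D^2+D^4,\label{eq:riskML}\\
\limsup\;4N\,\E\,[1-\mathcal F(\rho,\rho_\HY)]&\le2D^2+sD^4+(1-\kappa)^2|h_T|^2 .\label{eq:riskH}
\end{align}
\end{theorem}

The two estimates of $T$ thus agree to first order if and only if $c^2\ge64/(9\pi^2)\approx0.72$.
Below this threshold, and for maximally mixed marginals, the hybrid method has the smaller mean infidelity whenever $|h_T|^2<D^4(1-s)/(1-\kappa)^2$.
At $h=0$ it gains at least the factor $(2+D^2)/(2+sD^2)$.
As $c\to0$, this factor tends to $1+D^2/2$, which is $11/2$ for $q=1$ and $227/2$ for $q=2$.

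Both figures of merit of Ref.~\cite{Schwarz} improve as well.
Take $q=1$ and the family used there, $\rho=\lambda|\Psi\rangle\langle\Psi|+(1-\lambda)\id/4$ with $|\Psi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and let $\lambda=\lambda_0/\sqrt N$.
Since $\langle\Psi|\rho|\Psi\rangle=(1+T_{11}-T_{22}+T_{33})/4$, Eq.~\eqref{eq:law} gives
\begin{equation}
\frac{\E\,\langle\Psi|\rho_\HY-\rho|\Psi\rangle^2}{\E\,\langle\Psi|\rho_\ML-\rho|\Psi\rangle^2}\;\to\;s+\tfrac13(1-\kappa)^2\lambda_0^2 ,
\end{equation}
which can be made arbitrarily small at $\lambda_0=0$.
As an example, $\tau=1$ corresponds to
\[
c=\frac{3\sqrt3}{2\pi}-\frac23\approx0.160,\qquad \kappa=\frac23-\frac{3\sqrt3}{4\pi}\approx0.253,\qquad s=\frac43-\frac{9\sqrt3}{4\pi}\approx0.093 .
\]
At $\lambda_0=0$, the mean squared error of the estimated fidelity then drops more than tenfold, and the mean infidelity drops from $99/(4N)$ to at most $25.6/(4N)$.
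Two-qubit states satisfy $\frac12|\hat\theta-\theta|^2\le\|\hat\rho-\rho\|_1^2\le|\hat\theta-\theta|^2$.
The mean squared trace distance is therefore asymptotically at most $25.6/N$ for the hybrid method, and at least $49.5/N$ for ML.

\subsection{Proof of Theorem~\ref{thm:main}}

We show that the DI stage soft-thresholds the singular values of the empirical correlators, without amplifying the noise in the marginals.
The symmetry (Q3) then transfers these statements to the few linear statistics that determine $\rho_\HY$.
We take $h=0$ until Step 7.

For functions of $(a,b,x,y)$, put $\langle f\rangle=\frac14\sum_{abxy}f$ and $\|f\|^2=\langle f^2\rangle$.
Decompose the data as
\[
4N(abxy)/n=1+e,\qquad e=(w_{xy}-1)+aX_{xy}+bY_{xy}+abZ_{xy},
\]
and the DI estimate as
\[
4P_\DI=1+p,\qquad p=\delta+\gamma,\qquad\delta=a\mu_x+b\nu_y,\qquad\gamma=ab\,C_{xy}.
\]
Then $\|\delta\|^2=m(|\mu|^2+|\nu|^2)$ and $\|\gamma\|=|C|$, and $p$ maximizes $\ell(p)=\langle(1+e)\log(1+p)\rangle$ over $\Qt$.
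Let $\bar X_x$ and $\bar w_x$ be averages over $y$, let $\bar Y_y$ be the average over $x$, and put $z=a\bar X_x+b\bar Y_y$.
Note that $\langle e\delta\rangle=\langle z\delta\rangle$.

An event is \emph{negligible} if its probability is $O(m^{-k})$ for every $k$.
We write $A\prec m^\alpha$, or $A=O_\prec(m^\alpha)$, if the event $|A|>m^{\alpha+\eta}$ is negligible for every $\eta>0$.
The variables whose expectations we take have moments bounded by powers of $m$.
Negligible events can therefore be discarded, and $\prec$ bounds carry over to moments.

Here $n$ is of order $m$.
Standardized Poisson variables with large means have bounded moments of all orders.
It follows that
\begin{equation}\label{eq:noise}
\|e\|_\infty\prec m^{-1/2},\qquad \E\|z\|^2=2m/n,
\end{equation}
and that $\|z\|$ has bounded moments.
In particular, we may assume $1+e\ge\frac12$, so that $1+p>0$ everywhere.

\emph{Step 1: Gaussian coupling.}
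Each $\sqrt nZ_{xy}$ is a standardized sum of $\lceil n\rceil$ independent, identically distributed symmetric variables with bounded moments.
Couple it to a standard Gaussian $G_{xy}$ by the randomized quantile transform, independently for each pair $(x,y)$.
The $L^1$ Berry--Esseen bound gives $\E|\sqrt nZ_{xy}-G_{xy}|=O(n^{-1/2})$.
Interpolating with the fourth moment gives $\E|\sqrt nZ_{xy}-G_{xy}|^2=O(n^{-1/3})$.
By Rosenthal's inequality, the sum of these $m^2$ squares differs from its mean by $O_\prec(m)$.
With $W=G/\sqrt n$, we obtain
\begin{equation}\label{eq:coupling}
|Z-W|\prec m^{1/3},\qquad |W|\prec m^{1/2}.
\end{equation}

Let $S$ be the Euclidean projection of $W$ onto the ball~\eqref{eq:nuc}.
The joint law of all these variables is invariant under two kinds of transformation.
\begin{itemize}
\item[(S1)] Flipping the output of one setting. By (Q3) and uniqueness, this changes the sign of the corresponding row or column of $Z,W,S,C$, and of the corresponding entry of $\bar X,\mu$ or $\bar Y,\nu$. It leaves $w$ fixed.
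\item[(S2)] Flipping both outputs for a single pair $(x,y)$. Here we consider only the data and $W$. The signs of $X_{xy}$ and $Y_{xy}$ change, while $w,Z,W,S$ stay fixed.
\end{itemize}

\emph{Step 2: $S$ is almost quantum.}
Write $W=\sqrt{m/n}\;O_1\operatorname{diag}(t_i)\,O_2^{\mathsf T}$.
The $t_i$ are the singular values of $G/\sqrt m$, and $O_1,O_2$ are Haar orthogonal matrices, independent of each other and of the $t_i$.
Then
\[
S=O_1\Lambda O_2^{\mathsf T},\qquad\Lambda=\sqrt{m/n}\,\operatorname{diag}\big[(t_i-\tau_m)_+\big],
\]
where $\tau_m$ is the smallest nonnegative number with $m^{-1}\sum_i(t_i-\tau_m)_+\le\sqrt{n/m}$.
The empirical law of the $t_i$ tends to the quarter-circle law, and the event $\max_it_i>3$ is negligible.
Since $\sqrt{n/m}\to c$, we have $\tau_m\to\tau$ in probability.

As in Ref.~\cite{GLPV}, apply L\'evy's concentration lemma to the rows of $O_1$ and $O_2$, which are uniform unit vectors.
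Every row of $O_1\Lambda^{1/2}$ and of $O_2\Lambda^{1/2}$ has squared norm $\tr\Lambda/m+O_\prec(m^{-1/2})$, where $\tr\Lambda\le m$.
The same lemma, applied conditionally on $O_2$ and $\Lambda$, gives
\begin{equation}\label{eq:Ssup}
\max_{xy}|S_{xy}|\prec m^{-1/2}.
\end{equation}
Put $\hat S=S/(1+m^{-1/3})$ and $\hat p=ab\,\hat S_{xy}$.
By Tsirelson's theorem and (Q1), $(1+\hat p)/4\in\Qt$ outside a negligible event.

\emph{Step 3: the regularized correlators.}
Let $\Delta=p-\hat p$.
On $(-1,3]$, the second derivative of $\log(1+\cdot)$ is at most $-1/16$.
Using $\ell(p)\ge\ell(\hat p)$, $1+e\ge\frac12$ and $\langle\Delta\rangle=0$, we get
\[
\frac{\|\Delta\|^2}{64}\le\Big\langle\frac{e-\hat p}{1+\hat p}\,\Delta\Big\rangle
=\langle z\delta\rangle+(Z-\hat S)\cdot(C-\hat S)-\Big\langle\frac{(e-\hat p)\,\hat p}{1+\hat p}\,\Delta\Big\rangle .
\]
By Eqs.~\eqref{eq:noise} and~\eqref{eq:Ssup} and by $\|\delta\|\le\|\Delta\|$, the first and last terms are $O_\prec(1)\|\Delta\|$.
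By Eq.~\eqref{eq:coupling}, $Z-\hat S$ differs from $W-S$ by $O_\prec(m^{1/3})$ in norm.
Since $C$ lies in the ball~\eqref{eq:nuc} and $S$ is the projection of $W$ onto that ball, $(W-S)\cdot(C-S)\le0$.
Therefore
\[
(W-S)\cdot(C-\hat S)\le(W-S)\cdot(S-\hat S)\le m^{-1/3}|W|^2\prec m^{2/3}.
\]
Altogether $\|\Delta\|^2\le O_\prec(m^{1/3})\|\Delta\|+O_\prec(m^{2/3})$, so $\|\Delta\|\prec m^{1/3}$ and
\begin{equation}\label{eq:CS}
|C-S|\prec m^{1/3},\qquad |C|\prec m^{1/2}.
\end{equation}

\emph{Step 4: the regularized marginals.}
Flipping all outputs maps $\gamma+\delta$ to $\gamma-\delta$.
By (Q3) and convexity, $\gamma+\epsilon\delta$ is feasible for $|\epsilon|\le1$, so the derivative of $\ell(\gamma+\epsilon\delta)$ at $\epsilon=1$ is nonnegative.
In terms of $\psi=\delta/(1+\gamma)$, which satisfies $|\psi|<1$, this reads
\[
\Big\langle(1+e)\Big(\psi-\frac{\psi^2}{1+\psi}\Big)\Big\rangle\ge0 .
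\]
The function $\psi$ is odd under $(a,b)\mapsto(-a,-b)$.
Hence $\langle\psi\rangle=0$ and $\langle\psi^2/(1+\psi)\rangle=\langle\psi^2/(1-\psi^2)\rangle\ge\|\psi\|^2$, so that
\begin{equation}\label{eq:psi}
(1-\|e\|_\infty)\,\|\psi\|^2\le\langle e\psi\rangle .
\end{equation}
From $(1+\gamma)^{-2}\ge1-2\gamma$ we also have
\begin{equation}\label{eq:psidelta}
\|\psi\|^2\ge\|\delta\|^2-4\mu^{\mathsf T}C\nu\ge(1-2|C|/m)\,\|\delta\|^2 .
\end{equation}
Let $\gamma_S=ab\,S_{xy}$.
Using $\psi=\delta-\gamma\psi$ twice gives
\[
\langle e\psi\rangle=\langle z\delta\rangle-\langle e(\gamma-\gamma_S)\psi\rangle+\langle e\gamma_S\gamma\psi\rangle-\langle e\gamma_S\delta\rangle .
\]
By Eqs.~\eqref{eq:noise}, \eqref{eq:Ssup} and~\eqref{eq:CS}, the second term is $O_\prec(m^{-1/6})\|\psi\|$ and the third is $O_\prec(m^{-1/2})\|\psi\|$.
For the last term,
\[
\langle e\gamma_S\delta\rangle=\sum_x\mu_x\sum_yY_{xy}S_{xy}+\sum_y\nu_y\sum_xX_{xy}S_{xy}.
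\]
By (S2), each inner sum has $m$ terms of size $O_\prec(m^{-1})$ that carry independent random signs.
By Hoeffding's inequality it is $O_\prec(m^{-1/2})$.
Thus $\langle e\gamma_S\delta\rangle=O_\prec(1)(|\mu|+|\nu|)=O_\prec(m^{-1/2})\|\delta\|$.
Inserting these bounds and $\langle z\delta\rangle\le\|z\|\|\delta\|$ into Eqs.~\eqref{eq:psi} and~\eqref{eq:psidelta} yields
\begin{equation}\label{eq:marg}
\|\delta\|\le\|z\|+O_\prec(m^{-1/6}).
\end{equation}

\emph{Step 5: fitting the state.}
Both estimators maximize $\Phi(\theta)=m^{-2}\langle g\log(1+\theta\cdot\phi)\rangle$, with $g=1+e$ for ML and $g=w(1+p)$ for the hybrid method.
In both cases $\|g-1\|\prec m^{1/2}$, and so $m^{-2}\langle|g-1|\rangle\prec m^{-1/2}$.
By Eq.~\eqref{eq:iso}, the matrix $J=m^{-2}\langle\phi\phi^{\mathsf T}\rangle$ is diagonal, with entries $1/D$ for $r,r'$ and $1/D^2$ for $T$.
With $\theta^\circ=J^{-1}m^{-2}\langle g\phi\rangle$, we have for small $\theta$
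\begin{equation}\label{eq:grad}
\nabla\Phi(\theta)=J(\theta^\circ-\theta)+O_\prec(m^{-1/2})|\theta|+O_\prec(1)|\theta|^2 .
\end{equation}
Explicitly, writing $w\circ C$ for the entrywise product,
\[
T^\circ_\ML=\frac{D^2}{m^2}U^{\mathsf T}ZV,\quad
T^\circ_\HY=\frac{D^2}{m^2}U^{\mathsf T}(w\circ C)V,\quad
r^\circ_\ML=\frac Dm\sum_x\bar X_xu_x,\quad
r^\circ_\HY=\frac Dm\sum_x\bar w_x\mu_xu_x,
\]
and similarly for $r'$.

Suppose that the law of a matrix $M$ is invariant under sign changes of its rows and columns.
Insert independent signs for the rows and columns, and apply the Khintchine inequality to each family.
Because $u_x$ and $v_y$ are unit vectors, this gives, for $k\ge2$,
\begin{equation}\label{eq:khin}
\E|U^{\mathsf T}MV|^k\le K_k\,\E|M|^k ,
\end{equation}
with $K_k$ independent of $m$, and equality with $K_2=1$ for $k=2$.
The same holds for $U^{\mathsf T}f$ if the law of the vector $f$ is invariant under sign changes of its entries.

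By (S1), these bounds apply to all four statistics above.
With Eqs.~\eqref{eq:coupling}, \eqref{eq:CS} and~\eqref{eq:marg}, and with $|S|\le|W|$, they show that $\sqrt N\theta^\circ$ has bounded moments for both methods.
By Eq.~\eqref{eq:grad}, outside a negligible event, $\nabla\Phi$ then points inward on the sphere of radius $m^{-1/4}N^{-1/2}$ around $\theta^\circ$.
The enclosed ball consists of physical states, so by concavity it contains the maximizer.
We may therefore replace each estimate by its $\theta^\circ$.

The case $k=2$, together with Eqs.~\eqref{eq:marg} and~\eqref{eq:noise}, gives
\begin{equation}\label{eq:rrisk}
N\,\E\big(|r_\HY^\circ|^2+|r_\HY'^\circ|^2\big)=\frac{ND^2}{m^3}\,\E\|\delta\|^2+o(1)\le2D^2+o(1).
\end{equation}
Applying Eq.~\eqref{eq:khin} to $Z-W$ and to $w\circ C-S$, both of norm $O_\prec(m^{1/3})$, gives
\begin{equation}\label{eq:reduce}
\sqrt N\,(T_\ML,T_\HY)=\frac{\sqrt ND^2}{m^2}\,\big(U^{\mathsf T}WV,\;U^{\mathsf T}SV\big)+O_\prec(m^{-1/6}).
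\end{equation}

\emph{Step 6: the limit at $h=0$.}
The matrices $\sqrt{D/m}\,O_1^{\mathsf T}U$ and $\sqrt{D/m}\,O_2^{\mathsf T}V$ are independent uniform orthonormal frames.
Such a frame can be realized as $\Gamma(\Gamma^{\mathsf T}\Gamma)^{-1/2}$, where $\Gamma$ is an $m\times D$ standard Gaussian matrix and $\Gamma^{\mathsf T}\Gamma/m\to\id$.
Up to $o_P(1)$, the pair~\eqref{eq:reduce} therefore has the law of
\[
\frac D{\sqrt m}\sum_{i=1}^m\big(t_i,\;(t_i-\tau_m)_+\big)\,g_i\,g_i'^{\mathsf T},
\]
where $g_i,g_i'\in\mathbb R^D$ are standard Gaussian vectors, independent of each other and of the $t_i$.
The weights are bounded, so the Lindeberg theorem applies conditionally on the $t_i$.
The $D^2$ pairs of matrix entries converge to independent centered Gaussian pairs with covariance
\[
D^2\begin{pmatrix}1&\kappa\\ \kappa&s\end{pmatrix}.
\]
Now condition on $W$ and on the inputs and the product $ab$ of every event.
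This fixes $w,Z,S$, and leaves Alice's outputs as independent uniform signs.
The vector $\sqrt N(r^\circ_\ML,r_\ML'^\circ)$ is a sum over these signs with coefficients $O(N^{-1/2})$, and its conditional covariance tends to $D\,\id$ by Eq.~\eqref{eq:noise}.
It is thus asymptotically Gaussian and independent of~\eqref{eq:reduce}.
This proves Eq.~\eqref{eq:law} for $h=0$.

\emph{Step 7: general $h$.}
Write $\E_h$ for the expectation under $\theta=h/\sqrt N$.
The likelihood ratio with respect to $h=0$ is $L=\prod_{abxy}(1+\theta\cdot\phi)^{N(abxy)}$.
Expanding the logarithm, and using the Poisson generating function, gives
\[
\log L=h^{\mathsf T}J\sqrt N\theta^\circ_\ML-\tfrac12h^{\mathsf T}Jh+o_P(1),\qquad\E_0L^2=e^{h^{\mathsf T}Jh}.
\]
By Le Cam's third lemma~\cite{vdV}, each Gaussian limit is shifted by its asymptotic covariance with $\log L$.
The shifts are $h$ for $\sqrt N\theta_\ML$ and $\kappa h_T$ for $\sqrt NT_\HY$, which is Eq.~\eqref{eq:law}.
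By the Cauchy--Schwarz inequality, moments remain bounded and negligible events remain negligible under $\E_h$.
All moments therefore converge.

Finally, let $h_r=h_{r'}=0$.
For $\epsilon\in\{\pm1\}^m$, let $L_\epsilon$ be the likelihood ratio evaluated after multiplying Bob's outputs by $\epsilon_y$, and let $\bar L$ be its average over $\epsilon$.
These flips leave $r^\circ_\HY$ unchanged, so $\E_h|r_\HY^\circ|^2=\E_0[\bar L\,|r^\circ_\HY|^2]$.
Moreover,
\[
\E_0L_\epsilon L_{\epsilon'}=\exp\sum_y\epsilon_y\epsilon'_y\eta_y,\qquad\eta_y=n\sum_x(u_x^{\mathsf T}Tv_y)^2\le|h|^2/m .
\]
Hence $\E_0(\bar L-1)^2=\prod_y\cosh\eta_y-1\le e^{|h|^4/(2m)}-1\to0$.
By the Cauchy--Schwarz inequality, $N\E_h|r_\HY^\circ|^2=N\E_0|r_\HY^\circ|^2+o(1)$.
The same argument applies to $r'$, so the bound~\eqref{eq:rrisk} holds under $\E_h$.
Equations~\eqref{eq:riskML} and~\eqref{eq:riskH} now follow from Eq.~\eqref{eq:fid}. \qed

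\subsection{Guarding against the bias}

Equation~\eqref{eq:law} also shows that, below the threshold, the hybrid method loses to ML when $|h_T|$ is large.
A James--Stein weight~\cite{JamesStein,Stein} removes this loss.
For $c<8/(3\pi)$, put
\begin{equation}
B=\frac{D^2(s-\kappa^2)}{(1-\kappa)^2},\qquad
\omega=\frac{D^2-2}{(1-\kappa)\,\big(B+N|\theta_\ML|^2/D^2\big)} .
\end{equation}
The guarded estimate $\rho_{\mathrm G}$ has coordinates $\big(r_\ML,\,r'_\ML,\,T_\ML+\omega(T_\HY-T_\ML)\big)$ if these define a physical state.
Otherwise it equals $\rho_\ML$.

\begin{corollary}\label{cor:guard}
Split Pauli data as in Sec.~\ref{sec:split}, with $N/m^3\to c^2\in(0,64/(9\pi^2))$.
For every $h$ and $\theta=h/\sqrt N$,
\[
\lim N\,\E\,[1-\mathcal F(\rho,\rho_{\mathrm G})]<\lim N\,\E\,[1-\mathcal F(\rho,\rho_\ML)].
\]
For every fixed state with $\theta\ne0$, of any rank, $\rho_{\mathrm G}-\rho_\ML=O_P(1/N)$.
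\end{corollary}

\begin{proof}
For fixed $\theta\neq0$, consistency of ML gives $\omega=O_P(1/N)$, and $T_\HY-T_\ML$ is bounded.

For $\theta=h/\sqrt N$, the weight $\omega$ is bounded because $B>0$.
The fallback to $\rho_\ML$ is then a negligible event, and we may pass to the limit~\eqref{eq:law}.
With $\chi=h_T/D+\xi_1\in\mathbb R^{D^2}$,
\[
\sqrt N\,(T_{\mathrm G}-T)/D\;\to\;\xi_1-(1-\kappa)\,\omega\chi+\omega\sqrt{s-\kappa^2}\,\xi_2 .
\]
In this limit $(1-\kappa)\omega=(D^2-2)/(B'+|\chi|^2)$, where $B'\ge B$ depends only on $\xi_0$.
The mean square of the limit, minus the ML value $\E|\xi_1|^2$, is
\[
(1-\kappa)^2\,\E\big[\omega^2(B+|\chi|^2)\big]-2(1-\kappa)\,\E[\omega\,\xi_1\cdot\chi].
\]
The first term is at most $(1-\kappa)(D^2-2)\E\omega$.
Gaussian integration by parts gives $\E[\omega\,\xi_1\cdot\chi]=\E\operatorname{div}_\chi(\omega\chi)\ge(D^2-2)\E\omega$.
The difference is therefore at most $-(1-\kappa)(D^2-2)\E\omega<0$.
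The two estimates share $r$ and $r'$, so Eq.~\eqref{eq:fid} completes the proof.
\end{proof}

\section{Conclusion}

Device-independent regularization can improve ML state estimation, which answers the question of Ref.~\cite{Schwarz}.
With a fixed number of settings, it has no first-order effect on full-rank states.
Near the maximally mixed state, it starts to shrink the estimated correlations exactly when $N/m^3$ falls below $64/(9\pi^2)$.
The threshold and the limit law are the same at every level of the semidefinite hierarchy.

Our comparisons are asymptotic, and the gain occurs at distances of order $N^{-1/2}$ from the maximally mixed state.
Some restriction of this kind is unavoidable, since an estimator can beat ML to first order only on a set of states of measure zero~\cite{vdV}.
We do not claim that the hybrid method is optimal among shrinkage estimators: multiplying $T_\ML$ by $\kappa$ gives the same limiting bias without the noise $\xi_2$.
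We leave open the exact law of the hybrid marginals, and the extension of Theorem~\ref{thm:fixed}(a) to behaviors with zero entries.

\end{document}
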